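# A short proof that sublinearly Morse directions are generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Qing and Rafi proved that almost every direction in a rank-one CAT(0) space or in Teichmüller space is sublinearly Morse, both for Patterson–Sullivan (or Thurston) measures and for hitting measures of random walks. We prove all four cases by one short argument, based on a five-step projection estimate and Kac's formula for return times. The argument uses neither ergodicity nor an ergodic theorem. It directly produces one sublinear function that works for almost every direction.

## 1. Introduction

Let $X$ be a proper geodesic space with base point $o$. Write $|x|=d(o,x)$, and let $B(x,r)$ denote a closed ball.

A *sublinear function* is an increasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. Concavity gives $\kappa(at+b)=O(\kappa(t))$ for fixed $a,b\ge0$, so the choice of $o$ will not matter. For any constants $c_i\ge i$, the following function is sublinear:
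$$\kappa(t)=\min_{i=1,2,\dots}\,(c_i+t/i).\tag{1}$$

Below, $p$ and $q$ denote arbitrary nearest points to $x$ and $y$ on the geodesic in question.

- A geodesic $\gamma$ is *$C$-contracting* if $d(x,y)<d(x,\gamma)$ implies $d(p,q)\le C$.
- A geodesic ray $\tau$ is *$\kappa$-contracting* if, for some constant $c$, $d(x,y)\le d(x,\tau)$ implies $d(p,q)\le c\,\kappa(|x|)$.

A $\kappa$-contracting ray $\tau$ is *$\kappa$-Morse* [QRT, Appendix]: every point $z$ of a quasi-geodesic with endpoints on $\tau$ satisfies $d(z,\tau)\le m\,\kappa(|z|)$, where $m$ depends only on $\tau$ and the quasi-geodesic constants. Like [GQR], we prove the contraction property.

We work in the two settings of [GQR, §§4–7].

- **CAT(0) setting.** $X$ is a proper CAT(0) space and $\partial X$ is its visual boundary. The countable group $G$ acts by isometries and contains two rank-one elements with disjoint pairs of fixed points. The *direction* of a ray is its endpoint.
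- **Teichmüller setting.** $X$ is the Teichmüller space of a closed surface $S$ of genus at least 2, with the Teichmüller metric, and $\partial X=\mathcal{PMF}$ is Thurston's boundary. The group $G\le\mathrm{Mod}(S)$ contains two independent pseudo-Anosov elements. The *direction* of a ray is its projective vertical foliation.

**Theorem A.** *Let $\nu$ be one of the following measures on $\partial X$.*

*(a) In the CAT(0) setting, the Patterson–Sullivan measure, assuming that $X$ is geodesically complete and that the action is properly discontinuous, has at most exponential growth, and has finite Bowen–Margulis measure. In the Teichmüller setting, a normalized Thurston measure, with $G=\mathrm{Mod}(S)$.*

*(b) In either setting, the hitting measure of a random walk whose step distribution $\mu$ generates $G$ as a semigroup and satisfies $\sum_a\mu(a)|ao|<\infty$.*

*Then there are a sublinear function $\kappa$ and a $G$-invariant Borel set $\Lambda$ with $\nu(\Lambda)=1$ such that every geodesic ray with direction in $\Lambda$ is $\kappa$-contracting, and hence $\kappa$-Morse.*

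This contains Theorems 1.1, 1.2, 1.4 and 8.1 of [GQR], in the numbering of the August 2022 version. We also reprove their geometric criterion, Theorem 1.6. They call a ray $\tau$ *frequently contracting* if there are $N,C>0$ with the following property. For all $L>0$ and $\theta\in(0,1)$, once $R$ is large, each $\tau[t,t+\theta R]$ with $0<t<(1-\theta)R$ contains a segment of length $2L$ lying within $C$ of an $N$-contracting geodesic.

**Theorem B.** *In any proper geodesic space, a frequently contracting ray is $\kappa$-contracting for some sublinear $\kappa$.*

### Previous work

Gekhtman, Qing and Rafi [GQR] treat (a) and (b) separately, the latter for finitely supported $\mu$. For (a) they use Birkhoff's theorem and ergodicity of the geodesic flow. For (b) they use double ergodicity of the Poisson boundary, positive drift, and the theorems of Kingman and Birkhoff. A further argument is needed to make $\kappa$ independent of the direction (see §6).

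Qing and Yang [QY] give a proof without ergodic theory for statistically convex-cocompact actions with a contracting element. It relies on the theory of conformal densities on convergence boundaries. Their spaces are more general, but their hypothesis is stronger than finiteness of the Bowen–Margulis measure, and they do not treat random walks.

Choi studies random walks by Gouëzel's pivoting method. As reported in [GQR], he obtained versions of (b) for general spaces with contracting elements. In [Ch] he announces $o(t^{1/p})$-Morse directions under a finite $p$-th moment, so we claim no priority for the moment condition in (b). Wen [We] proves an analogue of (a) in higher rank.

### What is new

The contribution is the proof.

1. Geodesic flows and random walks are handled together, as stationary paths.
2. The only dynamical tool is Lemma 3, which combines Kac's formula with Borel–Cantelli and constructs $\kappa$ at the outset. Ergodicity is replaced by covering $\partial X$ with translates of one open set. Positive drift is replaced by a pigeonhole count.
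3. The geometric step, Lemma 1, follows directly from the definition of contraction, without bounded geodesic image or stability lemmas.

The classical facts that we quote about the two settings are listed in §4. They include the construction of the measures.

The idea of looking for segments near a contracting axis comes from [GQR]. Two-sided sample paths are used in [KM]. Deducing sublinear behaviour from stationarity and integrability goes back at least to Sullivan [Su], and was used for geodesic tracking by Tiozzo [Ti].

## 2. Necks

In this section $X$ is any proper geodesic space. For $C>0$, a *$C$-neck* is a geodesic segment of length $60C$ contained in the closed $C$-neighbourhood of some $C$-contracting geodesic.

**Lemma 1.** *Let $\tau$ be a geodesic ray, let $d(x,y)\le d(x,\tau)$, and let $p,q$ be nearest points of $\tau$ to $x,y$. Then the part of $\tau$ between $p$ and $q$ contains no $C$-neck.*

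*Proof.* Suppose it contains a neck $\sigma$. Name the endpoints $u,v$ of $\sigma$ so that $p,u,v,q$ occur in this order. Each of the five pairs
$$(z,z')=(p,u),\ (x,p),\ (x,y),\ (y,q),\ (q,v)$$
satisfies $d(z,z')\le d(z,\sigma)$. We show that five such steps cannot link $u$ to $v$.

Let $\gamma$ be the contracting geodesic near $\sigma$. For each $z\in X$ choose $h(z)\in\mathbb R$ so that $\gamma(h(z))$ is a nearest point of $\gamma$ to $z$. For all $z,z'\in X$,
$$|h(z)-h(z')|\le\max\{C,\ 3d(z,z')\}.\tag{2}$$
Indeed, if $d(z,\gamma)$ or $d(z',\gamma)$ exceeds $d(z,z')$, use contraction. Otherwise use the triangle inequality. This has two consequences.

(i) *On a geodesic $[z,z']$, the function $h$ takes a value in every closed interval of length $C$ lying between $h(z)$ and $h(z')$.* To see this, cut $[z,z']$ into pieces of length at most $C/3$.

(ii) *If $d(z,z')\le d(z,\gamma)+2C$, then $|h(z)-h(z')|\le10C$.* If $d(z,z')\le3C$, use (2). Otherwise cut $[z,z']$ at distance $3C$ from $z'$, and apply contraction to the first piece and (2) to the second.

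Let $I$ be the interval between $h(u)$ and $h(v)$. Its length is at least $58C$. If $w\in X$ and $h(w)\in I$, then by (i) some point of $\sigma$ has $h$-value within $C$ of $h(w)$. Hence
$$d(w,\sigma)\le d(w,\gamma)+2C.$$

Now let $(z,z')$ be one of the five pairs, and let $J$ be the part of $I$ between $h(z)$ and $h(z')$. We claim that its length $|J|$ is at most $11C$. If $|J|>C$, then (i) gives $w\in[z,z']$ such that $h(w)$ lies in $J$, within $C$ of the end nearer to $h(z)$. Then
$$d(w,z')=d(z,z')-d(z,w)\le d(z,\sigma)-d(z,w)\le d(w,\sigma)\le d(w,\gamma)+2C.$$
By (ii), $|J|-C\le|h(w)-h(z')|\le10C$, which proves the claim.

The five intervals $J$ cover $I$. So $58C\le55C$, a contradiction. ∎

Call a set $D\subset[0,\infty)$ *$\kappa$-dense* if $\operatorname{dist}(t,D)=O(\kappa(t))$ for $t\ge0$. Moving the points of $D$ by a bounded amount preserves this property. For a ray $\tau$, let $D(\tau)$ be the set of times $t$ such that $\tau(t)$ lies on a $C$-neck contained in $\tau$.

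**Corollary 2.** *If $D(\tau)$ is $\kappa$-dense, then $\tau$ is $\kappa$-contracting.*

*Proof.* Take $x,y,p,q$ as in Lemma 1 and put $R=d(\tau(0),x)$. Then $d(\tau(0),y)\le2R$, so $p,q\in\tau[0,4R]$. Let $\tau(m)$ be their midpoint. By Lemma 1,
$$\tfrac12d(p,q)-60C\le\operatorname{dist}(m,D(\tau))=O(\kappa(4R))=O(\kappa(|x|)).\qquad∎$$

*Proof of Theorem B.* Replace $N$ and $C$ by their maximum. In the definition take $L=30C$, $R=2t$ and $\theta$ arbitrarily small. This gives $\operatorname{dist}(t,D(\tau))=o(t)$. So for each $i$ there is $c_i\ge i$ with $\operatorname{dist}(t,D(\tau))\le c_i+t/i$ for all $t$. Apply Corollary 2 with $\kappa$ as in (1). ∎

## 3. Return times

**Lemma 3.** *Let $T$ be an invertible measure-preserving transformation of a finite measure space $(\Omega,P)$. Let $f\ge0$ be integrable, and let $A_1,A_2,\dots$ be measurable sets. There is a sublinear $\kappa$ with the following property. For each $j$ and almost every $\omega\in A_j$, the times $n\ge0$ with $T^n\omega\in A_j$ form an infinite sequence $0=n_0<n_1<\cdots$, and*
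$$\sum_{n_k\le n<n_{k+1}}f(T^n\omega)\le\kappa(k)\qquad\text{for all large }k.$$

*Proof.* By Poincaré recurrence, the first return time $\rho_j$ is finite almost everywhere on $A_j$. The first return map $T_j$ preserves $P|_{A_j}$. Put $F_j=\sum_{0\le n<\rho_j}f\circ T^n$ on $A_j$, and $F_j=0$ elsewhere. The sum in the statement is $F_j(T_j^k\omega)$.

The set $T^n(A_j\cap\{\rho_j>n\})$ consists of the points whose latest visit to $A_j$ was exactly $n$ steps ago. For $n\ge0$ these sets are disjoint, so $\int F_j\le\int f<\infty$. This is Kac's argument [Kac].

By dominated convergence, choose $c_i\ge i$ so that
$$i\int(F_j-c_i)_+\,dP\le2^{-i}\qquad\text{for all }j\le i,$$
and define $\kappa$ by (1). For each $j$,
$$\sum_{k\ge1}P\big(F_j>\kappa(k)\big)\le\sum_{i\ge1}\sum_{k\ge1}P\big(F_j>c_i+k/i\big)\le\sum_{i\ge1}i\int(F_j-c_i)_+\,dP<\infty.$$
Since $T_j$ preserves $P|_{A_j}$, the Borel–Cantelli lemma finishes the proof. ∎

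## 4. Standard facts about the two settings

Let $\overline X=X\cup\partial X$ be the visual or Thurston compactification. It is metrizable, and $G$ acts on it by homeomorphisms. In the CAT(0) setting put $\partial^*X=\partial X$. In the Teichmüller setting let $\partial^*X$ be the set of arational uniquely ergodic foliations.

Fix a rank-one or pseudo-Anosov element $g\in G$, with axis $\gamma$ and attracting and repelling points $\gamma^\pm\in\partial^*X$. Take $o=\gamma(0)$.

**(F1)** *From each point of $X$ there is a ray with any given direction $\xi\in\partial^*X$, and it converges to $\xi$. If $x_n\to\xi\in\partial^*X$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.*

For CAT(0) spaces these are basic properties of the visual topology. For Teichmüller space see [HM], [Ma2] and [KM, Lemma 1.4.2].

**(F2)** *The $G$-translates of any neighbourhood of $\gamma^+$ cover $\partial X$. The same holds for $\gamma^-$.*

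Indeed, $g^n\xi\to\gamma^+$ for all $\xi\in\partial X\setminus\{\gamma^-\}$ ([Ba, Lemma III.3.3], [Iv, Chapter 3]), and $G$ does not fix $\gamma^-$. For the second statement use $g^{-1}$.

**(F3)** *There are $C>0$ and open sets $U\ni\gamma^-$ and $V\ni\gamma^+$ in $\overline X$, with $o\notin U$, such that every geodesic segment from $U\cap X$ to $V\cap X$ contains a $C$-neck that meets $B(o,C)$.*

The axis $\gamma$ is $C$-contracting for all large $C$, by [BF, Theorem 5.4] and the Contraction Theorem of [Mi].

In the CAT(0) setting, take $C$ so large that $\gamma$ bounds no flat strip of width $C$. By [Ba, Lemma III.3.1], for each $t$, every geodesic joining small enough neighbourhoods of $\gamma^-$ and $\gamma^+$ in $\overline X$ passes within $C$ of $\gamma(t)$. Apply this with $t=0$ and $t=62C$, and use convexity of the distance to $\gamma$.

In the Teichmüller setting, it suffices that $[x_n,y_n]\to\gamma$ locally uniformly whenever $x_n\to\gamma^-$ and $y_n\to\gamma^+$. By [Kl, Proposition 5.1], every subsequence of these segments accumulates in $X$ on a nonempty union of lines whose foliations are topologically equivalent to $\gamma^\pm$. By unique ergodicity, $\gamma$ is the only such line.

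(That proposition assumes convergence of the directions seen from $o$. This follows from Thurston convergence $x_n\to\xi\in\partial^*X$ as follows. There are $\varepsilon_n\to0$ such that the hyperbolic length functions satisfy $\varepsilon_n\ell_{x_n}\to i(\xi,\cdot)$ locally uniformly [Bo]. Represent the direction of $[o,x_n]$ by a foliation $\lambda_n$ of extremal length 1 at $o$. Its extremal length at $x_n$ is at most 1, so $\ell_{x_n}(\lambda_n)$ is bounded. Every limit $\lambda$ of the $\lambda_n$ therefore has $i(\xi,\lambda)=0$, and so represents $\xi$.)

The last fact puts the measures in a common form. Let $\Omega$ be the set of sequences $x=(x_n)_{n\in\mathbb Z}$ in $X$ that have limits $x_{-\infty},x_{+\infty}\in\partial^*X$. The group $G$ acts diagonally on $\Omega$, commuting with the shift $(Tx)_n=x_{n+1}$. We equip $\Omega$ with the $\sigma$-algebra of **$G$-invariant** Borel sets.

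**(F4)** *There are a finite $T$-invariant measure $P$ on $\Omega$ and a probability measure $\check\nu$ on $\partial X$ such that:*

- *$\int d(x_0,x_1)\,dP<\infty$;*
- *$\nu$ and $\check\nu$ are carried by $\partial^*X$ and are quasi-invariant, meaning that $G$ preserves their null sets;*
- *if $E\subset\partial^*X\times\partial^*X$ is a $G$-invariant Borel set with $P\{(x_{-\infty},x_{+\infty})\in E\}=0$, then $(\check\nu\times\nu)(E)=0$.*

*Case (a).* Take $\check\nu=\nu$. It belongs to a conformal density, so it is quasi-invariant. Thurston measure is carried by $\partial^*X$ [Ma1].

The Bowen–Margulis measure [Ri] and the Masur–Veech measure [ABEM, §2] are measures on parametrized geodesic lines, invariant under $G$ and the geodesic flow. In the coordinates (backward end, forward end, time), they lie in the class of $\nu\times\nu\times dt$. Their quotients by $G$ are finite, by hypothesis in the first case and by [Ma1, Ve] in the second. Let $P$ be the image of the quotient measure under the map sending a line $v$ to $(v(n))_{n\in\mathbb Z}$.

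*Case (b).* Let $(g_n)_{n\in\mathbb Z}$ be independent with law $\mu$. Define $w_n$ for all $n\in\mathbb Z$ by $w_0=1$ and $w_n=w_{n-1}g_n$, and put $x_n=w_no$. The two halves of this path are independent walks with step distributions $\mu$ and $\check\mu(a)=\mu(a^{-1})$.

Both halves converge almost surely to points of $\partial^*X$; this is what defines their hitting measures $\nu$ and $\check\nu$. See [KM, Theorem 2.2.4] for Teichmüller space, [KaMa] for the CAT(0) actions of at most exponential growth considered in [GQR], and [LB, Theorem 1.2] for the general CAT(0) setting.

Let $P$ be the law of $x$. Shifting the increments replaces $x$ by $w_1^{-1}Tx$, so $P$ is $T$-invariant on $G$-invariant sets. The pair of ends has law $\check\nu\times\nu$. Finally, $\nu=\sum_a\mu(a)\,a_*\nu$ gives $a_*\nu\ll\nu$ for $a\in\operatorname{supp}\mu$, hence for all $a\in G$. The same argument applies to $\check\nu$.

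## 5. Proof of Theorem A

From now on, the only properties of the setting that we use are (F1)–(F4). The idea is that each return of the path to a suitable set forces a neck on the ray to $x_{+\infty}$.

**Step 1: the function $\kappa$.** For positive integers $r,M$, let
$$W_{r,M}=\{x\in\Omega:\ |x_0|\le r,\quad x_{+\infty}\in V,\quad B(x_{-n},2r)\subset U\text{ for all }n\ge M\}.$$
Apply Lemma 3 to $f(x)=d(x_0,x_1)$ and the countably many sets $G\cdot W_{r,M}$. We obtain a sublinear $\kappa$ and a $G$-invariant conull set $\Omega'\subset\Omega$. Each path in $\Omega'$ satisfies the conclusion of the lemma for every one of these sets that contains it.

**Step 2: the set $\Lambda$.** For $\xi\in\partial^*X$ and $r>0$, put
$$D_r(\xi)=\{\,|ao|:\ a\in G,\quad B(o,r)\subset aU,\quad \xi\in aV\,\}.$$
These sets decrease as $r$ grows. Let $\Lambda$ be the set of $\xi$ for which every $D_r(\xi)$ is $\kappa$-dense.

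The set $\Lambda$ is Borel, since $G$ is countable and it suffices to test integer $r$ and $t$. It is $G$-invariant: for $b\in G$, replacing $a$ by $ba$ shows that each point of $D_{r+|bo|}(\xi)$ lies within $|bo|$ of $D_r(b\xi)$.

Let $\tau$ be a ray with direction $\xi\in\partial^*X$, and let $r\ge|\tau(0)|$. If $a$ is as in the definition of $D_r(\xi)$, then $a^{-1}\tau$ starts in $U$ and eventually enters $V$. By (F3),
$$\tau\text{ contains a }C\text{-neck that meets }B(ao,C).\tag{3}$$
So each point of $D_r(\xi)$ lies within $r+C$ of $D(\tau)$. By Corollary 2, every ray with direction in $\Lambda$ is $\kappa$-contracting. It remains to show that $\nu(\Lambda)=1$.

**Step 3: if $x\in\Omega'$, $x_{-\infty}\in U$ and $x_{+\infty}\in V$, then $x_{+\infty}\in\Lambda$.**

Write $\xi=x_{+\infty}$, and fix any integer $r\ge\max\{|x_0|,\,4C+1\}$. We must show that $D_r(\xi)$ is $\kappa$-dense.

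By (F1), $x\in W_{r,M}$ for some $M$. Let $n_0<n_1<\cdots$ be the return times of $x$ to $G\cdot W_{r,M}$. Choose $a_k\in G$ with $T^{n_k}x\in a_kW_{r,M}$. This means that
$$d(x_{n_k},a_ko)\le r,\qquad \xi\in a_kV,\qquad B(x_j,2r)\subset a_kU\ \text{ for all }j\le n_k-M.$$
For $k\ge M$, the numbers $s_k=|a_ko|$ have three properties.

*They lie in $D_r(\xi)$.* Since $n_k\ge M$, we have $B(o,r)\subset B(x_0,2r)\subset a_kU$.

*Their increments are small.* By Lemma 3,
$$|s_{k+1}-s_k|\le d(x_{n_k},x_{n_{k+1}})+2r=O(\kappa(k)).$$

*They spread out: $|s_l-s_k|>1$ whenever $l\ge k+M$.* In this case $B(a_ko,r)\subset B(x_{n_k},2r)\subset a_lU$, whereas $a_lo\notin a_lU$. Thus $d(a_ko,a_lo)>r$. Let $\tau$ be the ray from $o$ with direction $\xi$. By (3), $a_ko$ and $a_lo$ lie within $C$ of $\tau$, hence within $2C$ of $\tau(s_k)$ and $\tau(s_l)$ respectively. So $|s_l-s_k|>r-4C\ge1$.

By the third property, at most $M(t+1)$ indices $k\ge M$ have $s_k\le t$. Given $t\ge s_M$, let $k\ge M$ be the least index with $s_{k+1}>t$. Then $s_M,\dots,s_k\le t$, so $k\le M(t+2)$. The first two properties now give
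$$\operatorname{dist}(t,D_r(\xi))\le s_{k+1}-s_k=O(\kappa(k))=O(\kappa(t)).$$

**Step 4: $\nu(\Lambda)=1$.** Let $Z=\partial^*X\setminus\Lambda$, and let
$$E=G\cdot\big((U\cap\partial^*X)\times(V\cap Z)\big).$$
By Step 3 and the $G$-invariance of $\Omega'$, no path in $\Omega'$ has its pair of ends in $E$. So (F4) gives
$$\check\nu(U)\,\nu(V\cap Z)=0.$$
By (F2), countably many translates of $U$ cover $\partial X$, so $\check\nu(U)>0$ by quasi-invariance. Hence $\nu(V\cap Z)=0$. Since $Z$ is $G$-invariant, (F2) also gives $Z=G\cdot(V\cap Z)$. By quasi-invariance, $\nu(Z)=0$. ∎

## 6. Remarks

**A single $\kappa$.** In the August 2022 version of [GQR], Theorem 8.1 is deduced from the existence of a countable family of sublinear functions that dominates every sublinear function up to a constant. No such family exists. Given $\kappa_1,\kappa_2,\dots$, the concave function $\psi=\sum_j2^{-j}\kappa_j/\kappa_j(1)$ is $o(t)$, and each $\kappa_j$ is $O(\psi)$. But $1+\sqrt{t\psi(t)}$ is sublinear and is not $O(\psi)$. Lemma 3 avoids this problem, and Theorem A confirms the statement.

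**Frequent contraction.** The verification of (F3) works, with the same $C$, for any prescribed length in place of $60C$. Running §5 once for each large integer length shows that the rays in $\nu$-almost every direction are frequently contracting. This recovers the intermediate Theorems 5.1 and 6.1 of [GQR].

**Poisson boundaries.** Suppose that $\mu$ is finitely supported and that orbit growth is at most exponential. Then $(\partial X,\nu)$ is the Poisson boundary [KaMa, KM], so its invariant conull subset $\Lambda$ of $\kappa$-Morse directions is also a model for it. For the Qing–Rafi topology, [GQR, §8] obtains the corresponding corollaries by applying a criterion of [QRT] to the single-$\kappa$ statement and to sublinear tracking [KaMa, Ti]. That deduction applies unchanged to Theorem A.
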